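\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\renewcommand\P{\mathbf{P}}
\newcommand\E{\mathbf{E}}
\newcommand\I{\mathbf{1}}
\newcommand\eps{\varepsilon}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cI{\mathcal{I}}
\newcommand\cK{\mathcal{K}}
\newcommand\cR{\mathcal{R}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\cof}{cof}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
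\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Strong universality of ESDs]{Random matrices:\\ Strong universality of ESDs with arbitrary mean, under Pastur's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_n$ be an $n\times n$ matrix whose entries are independent, have mean zero and unit variance, and obey Pastur's (Lindeberg) condition. Let $M_n$ be any deterministic matrix. We prove that the empirical spectral distribution (ESD) of $\frac1{\sqrt n}(M_n+X_n)$ is universal: its difference from the ESD obtained with gaussian entries converges almost surely to zero. No size or convergence hypothesis is placed on $M_n$. The entries need not be identically distributed, and no anti-concentration is assumed. We also allow a variance profile.

As corollaries, the almost sure circular law holds under Pastur's condition alone, and it holds for sparse iid matrices of density $p$ whenever $np\to\infty$.
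\end{abstract}

\maketitle

\section{Introduction}

\subsection{Empirical spectral distributions}

The \emph{empirical spectral distribution} (ESD) of an $n\times n$ complex matrix $A$ with eigenvalues $\lambda_1,\dots,\lambda_n$ is the probability measure
$$\mu_A:=\frac1n\sum_{i=1}^n\delta_{\lambda_i}.$$
A \emph{test function} is a continuous, compactly supported $f:\C\to\mathbb R$. Given random probability measures $\mu_n$ and $\mu_n'$, we say that $\mu_n-\mu'_n$ converges to zero \emph{in probability} if $\int f\,d\mu_n-\int f\,d\mu'_n$ does so for each test function. We say that it converges to zero \emph{almost surely} if, with probability one, this difference tends to zero for all test functions.

\subsection{Universality}

Following work of Girko \cite{girko}, Bai \cite{bai} and many others on the circular law, Tao and Vu \cite{TV} showed that the ESD of a matrix with iid fluctuations does not depend asymptotically on the law of those fluctuations.

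\begin{theorem}[Tao--Vu]\label{thm:TV}
Let the entries of $X_n$ and of $Y_n$ be iid copies of two fixed random variables of mean zero and variance one. Let $M_n$ be deterministic, with
\begin{equation}\label{eq:HS}
\trace M_nM_n^*=O(n^2).
\end{equation}
Then $\mu_{\frac1{\sqrt n}(M_n+X_n)}-\mu_{\frac1{\sqrt n}(M_n+Y_n)}$ converges to zero in probability. The convergence is almost sure if, in addition, the distribution of the singular values of $\frac1{\sqrt n}M_n-zI$ converges for almost every $z$.
\end{theorem}

This result has since been extended in several directions.

\emph{Entries with different laws.} Krishnapur \cite[Appendix C]{TV} treated independent entries obeying Pastur's condition and a ``controlled second moment'' condition. Jain and Silwal \cite{JS} weakened the latter to uniform anti-concentration. Both results assume \eqref{eq:HS} and give convergence in probability. Krishnapur pointed to almost sure convergence as a possible improvement.

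\emph{Sparse matrices.} These violate uniform anti-concentration. Wood \cite{wood} proved universality in probability, under \eqref{eq:HS}, at density $p=n^{-1+\alpha}$. For $M_n=0$, Rudelson and Tikhomirov \cite{RT} obtained the circular law in probability in the optimal range $np\to\infty$. Sah, Sahasrabudhe and Sawhney \cite{SSS} gave a shorter proof that also covers complex entries. Almost sure convergence was proved by Basak and Rudelson \cite{BR} for real subgaussian entries when $np\ge\exp(c\sqrt{\log n})$.

\emph{Variance profiles.} Dense profiles were studied in \cite{CHNR}. Han and Song \cite{HS} recently treated very general profiles, including band matrices, with diagonal $M_n$. They impose a Dini condition on the entries which excludes atoms.

We remove both hypotheses on $M_n$ from Theorem \ref{thm:TV}. At the same time we remove the anti-concentration hypotheses from its extensions in \cite{TV,JS}.

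\begin{definition}\label{def:adm}
For each $n$, let $X_n=(x_{ij})_{1\le i,j\le n}$ have independent complex entries of mean zero and variance $\sigma_{ij}^2$. The laws may depend on $i$, $j$ and $n$. We call the ensemble \emph{admissible} if
\begin{itemize}
\item[(i)] $\sum_{i,j}\sigma_{ij}^2=O(n^2)$;
\item[(ii)] for some constant $\sigma_*>0$, we have $\sigma_{ij}\ge\sigma_*$ for all but $o(n^2)$ pairs $(i,j)$;
\item[(iii)] (Pastur's condition) for every $\eps>0$,
$$\frac1{n^2}\sum_{i,j}\E|x_{ij}|^2\I(|x_{ij}|>\eps\sqrt n)\to0 .$$
\end{itemize}
\end{definition}

When the variances all equal one, only (iii) remains. This is the classical hypothesis for the semicircle law \cite{pastur}.

\begin{theorem}[Strong universality principle]\label{thm:main}
Let $X_n$ and $Y_n$ be admissible ensembles with the same variances $\sigma_{ij}^2$. Let $M_n$ and $M_n'$ be arbitrary deterministic matrices with $\rank(M_n-M_n')=o(n)$, for instance $M'_n=M_n$. Then for every test function $f$ and every $\eps>0$,
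\begin{equation}\label{eq:main}
\sum_n\P\Big(\Big|\int f\,d\mu_{\frac1{\sqrt n}(M_n+X_n)}-\int f\,d\mu_{\frac1{\sqrt n}(M'_n+Y_n)}\Big|>\eps\Big)<\infty .
\end{equation}
In particular, the difference of the two ESDs converges almost surely to zero, however the matrices are coupled.
\end{theorem}

\begin{remark}
Take $M_n'=M_n$. Since \eqref{eq:main} holds for every sequence $M_n$, it holds with a supremum over $M_n$ inside the sum. By conditioning, $M_n$ may therefore be any random matrix independent of $(X_n,Y_n)$.
\end{remark}

\subsection{The circular law}

Take $Y_n$ to have iid gaussian entries and $M_n'=0$. The almost sure circular law for $Y_n$ (see \cite{TV}) then gives the following.

\begin{corollary}[Circular law under Pastur's condition]\label{cor:circ}
Let $X_n$ have independent entries of mean zero and variance one obeying Pastur's condition. Let $M_n$ be deterministic of rank $o(n)$, with no bound on its norm. Then the ESD of $\frac1{\sqrt n}(M_n+X_n)$ converges almost surely to the uniform measure on the unit disk.
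\end{corollary}

\begin{corollary}[Strong sparse circular law]\label{cor:sparse}
Let $\xi$ be a complex random variable with $\E|\xi|^2=1$, and let $p=p_n\le1/2$ satisfy $np\to\infty$. Let $A_n$ have iid entries distributed as $\chi\xi$, where $\chi$ is an independent Bernoulli variable of mean $p$. Put $v:=\operatorname{Var}(\chi\xi)$. Then the ESD of $A_n/\sqrt{nv}$ converges almost surely to the uniform measure on the unit disk.
\end{corollary}

\begin{proof}
We have $p/2\le v\le p$. Hence $(\chi\xi-p\E\xi)/\sqrt v$ obeys Pastur's condition, by dominated convergence and $np\to\infty$. The matrix $\E A_n$ has rank at most one.
\end{proof}

Theorem \ref{thm:main} shows in the same way that such sparse noise acts like gaussian noise when added to any deterministic matrix.

\subsection{The hypotheses}

Condition (iii) cannot be dropped. If $x_{ij}=\pm\sqrt n$ with probability $1/2n$ each and is zero otherwise, then about $n/e$ rows vanish, and the ESD has a macroscopic atom at the origin.

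In (ii), one cannot replace $o(n^2)$ by $\eps n^2$ for any fixed $\eps>0$. Put $m=\lfloor\eps n\rfloor$. Let the variances vanish in the first $m$ columns, except at $(m,1)$, and equal one elsewhere. Let $M_n$ have entries $\sqrt n$ at $(i,i+1)$ for $i<m$, an entry $1$ at $(m,1)$, and zeros elsewhere. Then $\frac1{\sqrt n}(M_n+X_n)$ is block triangular, and its first block has characteristic polynomial $z^m-(1+x_{m1})/\sqrt n$. For gaussian entries these $m$ roots approach the unit circle. For random signs they all vanish with probability $1/2$. The second block obeys the circular law in both cases.

Because of (ii), Theorem \ref{thm:main} does not cover band matrices, and so it complements \cite{HS}. It gives no rate of convergence.

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$ and $\D_\rho=\{|z|\le\rho\}$. For $S\subset[n]$, we let $x_S$ be the restriction of the vector $x$ to $S$, extended by zero when convenient. We let $B_{ST}$ be the submatrix of $B$ with rows $S$ and columns $T$. Norms are Euclidean or operator norms, and $x\cdot y=\sum_jx_jy_j$. The moduli of the coordinates of $x$, in decreasing order, are $x_1^*\ge x_2^*\ge\cdots$. Singular values are denoted $s_1\ge s_2\ge\cdots$, and are zero beyond the dimension.

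From now on we absorb the normalization. Thus $X=X_n/\sqrt n$ and $Y=Y_n/\sqrt n$, the matrices $M$ and $M'$ are deterministic, and $A=M+X$.

The letter $C$ denotes absolute constants. Other constants, the implied constants in $O(\cdot)$ and $o(\cdot)$, and the meaning of ``$n$ large'' may depend on the ensemble and on fixed parameters. They never depend on $M$, on $z$, or on the parameter $\Lambda$ below. An event holds \emph{with high probability} if its probability is $1-O(n^{-2})$.

\section{The deflated replacement principle}

The replacement principle of \cite{TV} compares log-determinants. In our setting these need not be close: $M$ may have enormous entries and $X$ may have many zero rows, so the determinant can acquire a huge random factor. We show that such a factor is carried by $o(n)$ coordinates, and that these coordinates can be ignored.

For $\eta\ge0$ and a square matrix $B$ of size at most $n$, put
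$$\Phi_\eta(B,z):=\frac1{2n}\log\det\big((B-z)^*(B-z)+\eta^2\big).$$
Then $\int f\,d\mu_A=\frac1{2\pi}\int\Delta f(z)\,\Phi_0(A,z)\,dz$ for smooth test functions, where $dz$ is area measure. For $U\subset[n]$ define
$$G_U(z):=\big((A-z)^{-1}\big)_{UU},\qquad
\cE(z):=\frac1{2n}\sum_k\log\big(1+\eta^2s_k(G_U(z))^2\big).$$

\begin{theorem}[Deflated replacement principle]\label{thm:repl}
Let $A$ be any $n\times n$ matrix, let $|U^c|\le\tau n$ with $\tau\le1$, and let $\rho\ge1$.
\begin{itemize}
\item[(i)] Let $0<\eta,\eps\le1$, and suppose that $\cE\le\eps$ on $\D_\rho$ outside a set of area $\eps$. Then for smooth $f$ supported in $\D_\rho$,
$$\int f\,d\mu_A=\frac1{2\pi}\int\Delta f(z)\,\Phi_\eta(A,z)\,dz+O_{f,\rho}(\sqrt\eps+\tau/\eta).$$
\item[(ii)] Let $\eta>\rho$, and suppose that $\cE\le H$ on $\D_\rho$ outside a set of area $1$. Then
$$\mu_A(\D_\rho)\le\tau+\frac{H+O_\rho(1)}{\log(\eta/\rho)}.$$
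\end{itemize}
\end{theorem}

For fixed $\eta>0$, universality follows from the Lindeberg method, as in \cite{chatterjee} and \cite[Appendix C]{TV}.

\begin{lemma}[Regularized universality]\label{lem:reg}
In the setting of Theorem \ref{thm:main}, fix $\eta,\eps>0$ and a smooth test function $f$. Then with high probability
$$\Big|\int\Delta f(z)\big(\Phi_\eta(M+X,z)-\Phi_\eta(M'+Y,z)\big)\,dz\Big|\le\eps .$$
\end{lemma}

The main work lies in the next statement. It is essential that the set $U$ does not depend on $z$.

\begin{proposition}[Deflated resolvent bound]\label{prop:res}
Let $X_n$ be admissible and fix $0<\kappa\le1/4$. There are a constant $K\ge10$ and a sequence $\tau_n\to0$ with the following property for all large $n$.

Let $\Lambda\ge2$, and let $M$ have at least $\kappa n$ singular values in $[0,\Lambda]$. Then there is a random set $U$ with $|U^c|\le\tau_nn$ with high probability, such that for each fixed $z\in\D_\Lambda$, with high probability, either $A-z$ is singular or both of the following hold:
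\begin{align}
\log s_k(G_U(z))&\le C\log\frac{2n}{\kappa k}\,\log(K\Lambda)\qquad(\sqrt n\le k\le n),\label{eq:mid}\\
\log s_1(G_U(z))&\le C\log^2n\,\log(K\Lambda).\label{eq:top}
\end{align}
\end{proposition}

We also need a crude bound on $X$. For each fixed $\alpha>0$ there is a constant $K_\alpha$ such that, with probability $1-O(e^{-cn})$,
\begin{equation}\label{eq:Xsing}
X\text{ has at most }\alpha n\text{ singular values larger than }K_\alpha .
\end{equation}
Indeed, $\sum_{i,j}\E|X_{ij}|^2=O(n)$. So by the Markov and Hoeffding inequalities, with this probability all but $\alpha n/2$ rows have norm $O_\alpha(1)$. The squared singular values of the matrix formed by these rows sum to $O_\alpha(n)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By uniform approximation we may take $f$ smooth and supported in $\D_\rho$, with $\rho\ge2$. Fix $0<\eps\le1$. When Proposition \ref{prop:res} applies with $\Lambda\ge\rho$, Fubini's theorem and Markov's inequality show that, with high probability, \eqref{eq:mid} and \eqref{eq:top} hold on $\D_\rho$ outside a set of area $\eps$.

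\emph{Few small singular values.} Suppose that $M$ has fewer than $\kappa n$ singular values in $[0,\Lambda_0]$. We claim that $\mu_A(\D_\rho)\le\eps$ with high probability, provided $\kappa$ is small and then $\Lambda_0$ is large.

Let $\Lambda>\Lambda_0$ be the $\lceil\kappa n\rceil$-th smallest singular value of $M$. By \eqref{eq:Xsing}, for all $z\in\D_\rho$ the matrix $A-z$ has at most $2\kappa n$ singular values below $\Lambda/2$. Hence $s_k(G_U(z))\le2/\Lambda$ for $k>2\kappa n$. Take $\eta=\Lambda$. Using \eqref{eq:mid} and \eqref{eq:top} for the remaining $k$, we get
$$\cE(z)\le1+C\kappa\log(1/\kappa)\log(K\Lambda)$$
outside the exceptional set. Since $C$ is absolute, the claim follows from Theorem \ref{thm:repl}(ii). Fix $\kappa$ and $\Lambda_0\ge\rho$ that work for both ensembles.

\emph{Many small singular values.} Suppose that $M$ has at least $\kappa n/4$ singular values in $[0,\Lambda_0]$. Apply Proposition \ref{prop:res} with $\kappa/4$ and $\Lambda_0$. For $\eta\le1$ it gives, outside the exceptional set,
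$$\cE(z)\le o(1)+\frac12\int_0^1\log\big(1+\eta^2(K\Lambda_0)^{2C\log(8/\kappa t)}\big)\,dt .$$
The integral tends to zero with $\eta$. So for a small fixed $\eta$, Theorem \ref{thm:repl}(i) gives, with high probability,
$$\int f\,d\mu_A=\frac1{2\pi}\int\Delta f(z)\,\Phi_\eta(A,z)\,dz+O_{f,\rho}(\sqrt\eps).$$

If $M$ has fewer than $\kappa n/2$ singular values in $[0,\Lambda_0]$, then the first case applies to both $M$ and $M'$, by the rank hypothesis. Otherwise the second case applies to both, and we use Lemma \ref{lem:reg}. Either way, the two integrals in \eqref{eq:main} differ by $O_{f,\rho}(\sqrt\eps)$ with high probability. This proves \eqref{eq:main}. Almost sure convergence follows from the Borel--Cantelli lemma and a countable dense set of test functions.
\end{proof}

Theorem \ref{thm:repl} and Lemma \ref{lem:reg} are proved in Section \ref{sec:repl}. The proof of Proposition \ref{prop:res} occupies Sections \ref{sec:res}--\ref{sec:top} and has three ingredients.

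\begin{itemize}
\item \emph{Deflation.} We greedily collect the coordinates on which approximate null vectors can concentrate. A union bound at the macroscopic scale shows that only $o(n)$ coordinates are collected. Maximality then gives delocalization on the remaining coordinates at every scale, with no further probability estimate.

This is in the spirit of passing to the core of a sparse graph (see \cite{FKSS} and a remark in \cite{BR}). The conclusion resembles the no-gaps delocalization of \cite{RV2} and the spreading of kernel vectors in \cite{RT,SSS}. To avoid a norm bound on $M$ we project onto its small singular directions, as Jain, Sah and Sawhney \cite{JSS} did for subgaussian noise.

\item \emph{A many-row form of the invertibility via distance argument} of \cite{RV1}. This gives \eqref{eq:mid}.

\item \emph{A swapping argument}, in the manner of Hal\'asz \cite{halasz} and Kahn, Koml\'os and Szemer\'edi \cite{KKS}. This gives \eqref{eq:top} with a summable failure probability, even though a row of $X$ may vanish with probability tending to zero arbitrarily slowly.
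\end{itemize}

\section{Proof of Theorem \ref{thm:repl} and Lemma \ref{lem:reg}}\label{sec:repl}

Let $\eta>0$, let $B$ be $m\times m$, and put
$$\cR(B):=\begin{pmatrix}-i\eta&B\\B^*&-i\eta\end{pmatrix}^{-1}.$$
This matrix has norm at most $1/\eta$. The derivative of $\Phi_\eta(B,z)$ in $z$ along a unit direction is $\frac1{2n}\Re\trace(E\,\cR(B-z))$, where $E$ is a fixed matrix of norm one. The resolvent identity therefore gives
\begin{equation}\label{eq:grad}
|\nabla\Phi_\eta(B,z)|\le\frac m{n\eta},\qquad
|\nabla\Phi_\eta(B,z)-\nabla\Phi_\eta(B',z)|\le\frac{2\rank(B-B')}{n\eta}.
\end{equation}

Call $g$ a \emph{potential of degree $\tau$} if $g=\frac1{2n}\log\sum_l|p_l|^2$ for finitely many polynomials $p_l$ of degree at most $\tau n$, not all zero. By the Cauchy--Binet formula,
\begin{equation}\label{eq:CB}
\det(B^*B+\eta^2)=\sum_{|I|=|J|}\eta^{2(m-|I|)}|\det B_{IJ}|^2 .
\end{equation}
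So $\Phi_0(A,\cdot)$ and $\Phi_\eta(A,\cdot)$ are potentials of degree $1$. We write $\langle g\rangle_\rho$ for the mean of $g$ over $\D_\rho$.

\begin{proof}[Proof of Theorem \ref{thm:repl}]
Let $S=U^c$ and
$$\Sigma(w):=A_{UU}-A_{US}(A_{SS}-w)^{-1}A_{SU}.$$
For all but finitely many $z$ we have $G_U(z)=(\Sigma(z)-z)^{-1}$ and $\det(A-z)=\det(A_{SS}-z)\det(\Sigma(z)-z)$. Hence
$$\Phi_0(A,z)+\cE(z)=\frac1n\log|\det(A_{SS}-z)|+\Phi_\eta(\Sigma(z),z).$$
For fixed $w$, the matrices $\Sigma(w)\oplus0$ and $A$ differ by a matrix of rank at most $3|S|$. So \eqref{eq:grad} gives, uniformly in $w$,
$$\Phi_\eta(\Sigma(w),z)-\Phi_\eta(\Sigma(w),0)=\Phi_\eta(A,z)-\Phi_\eta(A,0)+O(\tau|z|/\eta).$$
Setting $w=z$, we obtain
\begin{equation}\label{eq:ident}
\Phi_0(A,z)+\cE(z)=\Phi_\eta(A,z)-\Phi_\eta(A,0)+h(z)+O(\tau|z|/\eta),
\end{equation}
where
$$h(w):=\frac1n\log|\det(A_{SS}-w)|+\Phi_\eta(\Sigma(w),0).$$
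Each product $\det(A_{SS}-w)\det\Sigma(w)_{IJ}$ is, up to sign, a minor of the matrix obtained from $A$ by subtracting $w$ from the diagonal entries in $S$. It is thus a polynomial of degree at most $|S|$. By \eqref{eq:CB}, $h$ is a potential of degree $\tau$.

Lemma \ref{lem:pot} and \eqref{eq:ident} now give
$$\|\cE-\langle\cE\rangle_\rho\|_{L^2(\D_\rho)}=O_\rho(1+\tau/\eta).$$
Consequently, if $\cE\le H$ on $\D_\rho$ outside a set of area $1$, then $\langle\cE\rangle_\rho\le H+O_\rho(1+\tau/\eta)$.

In case (i) we get $\|\cE\|_{L^2(\D_\rho)}=O_\rho(1+\tau/\eta)$. By Cauchy--Schwarz on the exceptional set, $\|\cE\|_{L^1(\D_\rho)}=O_\rho(\sqrt\eps+\tau/\eta)$. Integrate \eqref{eq:ident} against $\Delta f$. Constants contribute nothing, and $h$ contributes $O_{f,\rho}(\tau)$. This proves (i).

In case (ii), \eqref{eq:grad} and \eqref{eq:ident} give $\Phi_0=h-\cE+O(1)$ on $\D_\eta$. Since $\cE\ge0$, Lemma \ref{lem:pot} yields
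$$\mu_A(\D_\rho)\log\frac\eta\rho-\frac12\le\langle\Phi_0\rangle_\eta-\langle\Phi_0\rangle_\rho\le\tau\log\frac\eta\rho+\langle\cE\rangle_\rho+O(1).$$
This proves (ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reg}]
Write $\int\Delta f\,\Phi_\eta=-\int\nabla f\cdot\nabla\Phi_\eta$. By \eqref{eq:grad}, replacing $M'$ by $M$ changes this quantity by $o(1)$, and changing one row changes it by $O(1/n)$. By McDiarmid's inequality it remains to compare expectations. Absorbing $z$ into $M$, it suffices to show, uniformly in $M$, that
$$\E\phi(M+X)-\E\phi(M+Y)=o(1),\qquad \phi(B):=\frac1{2n}\trace(E\,\cR(B)).$$

We may take $X$ and $Y$ independent. For $0\le t\le1$, form $Z$ by choosing each entry independently, from $Y$ with probability $t$ and from $X$ otherwise. Let $\phi_{ij}(w)$ be the value of $\phi(M+Z)$ when $Z_{ij}$ is replaced by $w$. Then
$$\frac d{dt}\E\phi(M+Z)=\sum_{i,j}\E\big(\phi_{ij}(Y_{ij})-\phi_{ij}(X_{ij})\big).$$
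Expanding the resolvent about $w=0$ gives
$$\phi_{ij}(w)=\alpha_0+\alpha_1w+\alpha_2\bar w+\alpha_3|w|^2+\alpha_4w^2+\alpha_5\bar w^2+O\big(\min(|w|^2,|w|^3)/n\big),$$
with bounded coefficients independent of $X_{ij}$ and $Y_{ij}$. The first four terms cancel in expectation. The remainders sum to $o(1)$, by (i) and (iii) of Definition \ref{def:adm}.

The coefficients $\alpha_4$ and $\alpha_5$ each contain as a factor the $(n+j,i)$ or $(i,n+j)$ entry of the resolvent at $w=0$. Thus, with $\cR=\cR(M+Z)$,
$$|\alpha_4|+|\alpha_5|=O\Big(\frac1n\min\big(1,\ |\cR_{n+j,i}|+|\cR_{i,n+j}|+|Z_{ij}|\big)\Big).$$
Put $v_{ij}=\E|X_{ij}|^2$ and fix $\eps'>0$. By Pastur's condition, the $v_{ij}$ exceeding $2\eps'^2$ sum to $o(n)$, so these pairs contribute $o(1)$. The squares of the other $v_{ij}$ sum to $O(\eps'^2n)$, and the squared moduli of the entries of $\cR$ sum to $O(n)$. By Cauchy--Schwarz the other pairs contribute $O(\eps')$. Let $\eps'\to0$.
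\end{proof}

\section{Proof of Proposition \ref{prop:res}}\label{sec:res}

Here we reduce the proposition to three lemmas. Fix $\kappa$, $\Lambda$ and $M$ as in its statement, and let $n$ be large. The transpose $A^T$ satisfies the same hypotheses as $A$.

\subsection{Small ball probabilities}

Let $\tilde X_{ij}$ be the difference of two independent copies of $X_{ij}$. Choose $\eps_n\ge n^{-1/4}$ tending to zero so slowly that all but $\eps_n^2n^2$ pairs $(i,j)$ satisfy
$$v:=\E|X_{ij}|^2\ge\frac{\sigma_*^2}n,\qquad
\ell:=\E|X_{ij}|^2\I(|X_{ij}|>\eps_n/2)\le\frac{\sigma_*^2}{4n}.$$
Call such entries \emph{good}. Restricting to the event that both copies have modulus at most $\eps_n/2$, we see that a good entry obeys
\begin{equation}\label{eq:good}
\E\min(|\tilde X_{ij}|^2,\eps_n^2)\ge2\Big(1-\frac{4\ell}{\eps_n^2}\Big)(v-\ell)-\frac{8\ell^2}{\eps_n^2}\ge\frac{\sigma_*^2}n .
\end{equation}
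A row or column is \emph{good} if all but $\eps_nn$ of its entries are good. All but $\eps_nn$ rows are good, and likewise for columns.

Let $X_i$ be a good row, and let $x$ have at least $s\ge2\eps_nn$ coordinates of modulus at least $1$. Then \eqref{eq:good} and Esseen's inequality (Theorem \ref{thm:esseen}) give
\begin{equation}\label{eq:sb}
\sup_{y\in\C}\P(|X_i\cdot x-y|\le t)\le C_0\,t\sqrt{n/s}\qquad(t\ge\eps_n),
\end{equation}
where $C_0$ depends only on $\sigma_*$.

\subsection{The set $U$}

Given constants $\delta$ and $K$, put
$$q(x):=x^*_{\lfloor\delta n/4\rfloor},\qquad
\tail_k(x):=\Big(\sum_{l\ge k}(x_l^*)^2\Big)^{1/2},\qquad
\Theta_k:=(K\Lambda)^{2\log_2(2n/k)}.$$

\begin{lemma}[Deflation]\label{lem:defl}
There is a constant $0<\delta<1$ such that the following holds for every sufficiently large constant $K$. Let $\cI\subset[n]$ be deterministic with $|\cI^c|\le\kappa n/2$. Then there is a set $V=V(\cI)\subset[n]$, determined by the rows of $A$ indexed by $\cI$, with these two properties.
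\begin{itemize}
\item[(i)] With probability $1-O(e^{-cn})$, we have $|V^c|\le\sqrt{\eps_n}\,n$.
\item[(ii)] Always, for all $x\in\C^n$, $z\in\D_\Lambda$ and $1\le k\le n$,
\begin{equation}\label{eq:nogap}
\tail_k(x_V)\le\Theta_k\big(\sqrt n\,q(x)+\|((A-z)x)_\cI\|\big).
\end{equation}
\end{itemize}
\end{lemma}

We apply this lemma to several sets $\cI$. Let $Q$ be a matrix with $\lfloor\kappa n/2\rfloor$ orthonormal columns such that $\|MQ\|\le\Lambda$. Apply Lemma \ref{lem:maxvol} to the rows of $Q$. This gives a set $J$ of size $\lfloor\kappa n/2\rfloor$ and vectors $x^j$, $j\in J$, in the column space of $Q$, with coordinates bounded by $1$ and
\begin{equation}\label{eq:info}
(x^j)_J=e_j,\qquad\|x^j\|\le\sqrt n,\qquad\|Mx^j\|\le\Lambda\sqrt n .
\end{equation}
Let $R$ be the corresponding set for $M^T$. Also partition $[n]$ into $N:=\lceil4/\kappa\rceil$ blocks $R_1,\dots,R_N$, each of size at most $\kappa n/2$.

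Put $U_0:=V(R^c)$ and $U_b:=V(R_b^c)$ for $1\le b\le N$. Let $U'$ be the set given by Lemma \ref{lem:defl} for $A^T$ and $\cI=J^c$; it depends only on the columns of $A$ outside $J$. Finally, set
$$U:=U'\cap U_0\cap U_1\cap\dots\cap U_N .$$
With high probability, $|U^c|\le(N+2)\sqrt{\eps_n}\,n$. Proposition \ref{prop:res} now follows from the next two lemmas, in which $K$ is a large constant and $z\in\D_\Lambda$ is fixed.

\begin{lemma}[Intermediate singular values]\label{lem:mid}
With high probability, $A-z$ is singular or \eqref{eq:mid} holds.
\end{lemma}

\begin{lemma}[Largest singular value]\label{lem:top}
With high probability, $A-z$ is singular or \eqref{eq:top} holds.
\end{lemma}

In their proofs, $a_i$ denotes the $i$-th row of $A-z$.

\section{Proof of Lemma \ref{lem:defl}}\label{sec:defl}

For $S\subset[n]$ define the seminorm
$$\|x\|_S:=\big(\|x_{S^c}\|^2+\|(Ax)_{\cI\setminus S}\|^2\big)^{1/2}.$$
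It decreases as $S$ grows, and it does not involve $z$.

\subsection{The macroscopic scale}

\begin{lemma}\label{lem:gap}
There are constants $\delta>0$ and $K_0\ge1$ such that, with probability $1-O(e^{-cn})$, no pair $(S,x)$ satisfies all of
$$\sqrt{\eps_n}\,n\le|S|\le\delta n,\qquad
\#\{j:|x_j|\ge1\}\ge\frac{|S|}8,\qquad
\|x\|_S\le\frac{\sqrt{|S|}}{K_0\Lambda}.$$
\end{lemma}

The coordinates of $x$ in $S$ can be arbitrarily large, so we use the double sampling argument of Vapnik and Chervonenkis \cite{VC} in place of a net.

\begin{proof}
We choose $\delta$ small at the end, depending only on $\kappa$. Let $m=\lceil\kappa n/2\rceil$. Since $|\cI^c|\le\kappa n/2$, there is an $m\times n$ matrix $F$ with orthonormal rows supported in $\cI$ and $\|FM\|\le\Lambda$.

By the Cauchy--Binet formula, some $m\times m$ submatrix $F_I$, with column set $I\subset\cI$, has $|\det F_I|^2\ge2^{-n}$. Its singular values are at most $1$. Hence $F_I^{-1}$ has at most $\delta n$ singular values larger than $2^{1/\delta}$. Put $\Gamma=F_I^{-1}F$, and note that the columns of $\Gamma$ indexed by $I$ form the identity.

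Let $A'$ be obtained from $A$ by resampling the rows in $I$. Put $Z=\Gamma A$ and $Z'=\Gamma A'$. Given the rows outside $I$, the $2m$ rows of $Z$ and $Z'$ are independent, and corresponding rows have the same law. Let $\hat Z$ be the $2m\times n$ matrix obtained by stacking $Z$ above $Z'$. Let $\mathcal T$ be the event that $\hat Z$ has at most $4\delta n$ singular values larger than $K_1\Lambda$. Since $Z=F_I^{-1}(FM+FX)$, it follows from \eqref{eq:Xsing} that $\P(\mathcal T^c)=O(e^{-cn})$ for a suitable constant $K_1=K_1(\delta)$.

Suppose that a pair $(S,x)$ as in the statement exists. Splitting $Ax$ into its parts on and off $S$, we can write
$$Zx=v+w,\qquad v\in V_S,\qquad\|w\|\le2^{1/\delta}\|x\|_S .$$
Here $V_S$ is a deterministic space of dimension at most $2\delta n$, spanned by the columns of $\Gamma$ in $S$ and the top left singular vectors of $\Gamma$.

Put $t=c_1\sqrt{|S|/n}$, with $c_1>0$ a small constant depending on $C_0$. Then $t\ge\eps_n$ for large $n$. Given $A$, the bound \eqref{eq:sb} shows that $|(Z'x-v)_i|\le4t$ has probability at most $0.01$ for each good row $i\in I$. So with conditional probability at least $1/2$, at least $0.97m$ coordinates of $Z'x-v$ exceed $4t$ in modulus.

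Let $H_S\subset\C^{2m}$ be the span of
\begin{itemize}
\item the columns of $\hat Z$ in $S$,
\item the left singular vectors of $\hat Z$ with singular value larger than $K_1\Lambda$, and
\item the vectors $(v',v')$ with $v'\in V_S$.
\end{itemize}
On $\mathcal T$ this space has dimension at most $7\delta n$, and $(Zx-v,Z'x-v)$ lies within $K_1\Lambda\|x\|_S$ of some $h\in H_S$. If $K_0$ is large in terms of $\delta$, then this distance and $\|w\|$ are both at most $t\sqrt m/20$. The set
$$E(h):=\{l:\max(|\Re h_l|,|\Im h_l|)>t\}$$
then has at most $0.01m$ elements among the first $m$ indices and at least $0.96m$ among the last $m$. Call such a set \emph{lopsided}. We have shown that
$$\tfrac12\P(\text{a pair exists})\le\P(\mathcal T^c)+\P\big(\mathcal T\text{ holds and some }E(h)\text{ is lopsided}\big).$$

Now exchange each pair of corresponding rows of $Z$ and $Z'$ independently with probability $1/2$. This preserves the law of $\hat Z$ and the event $\mathcal T$, and it acts on each $H_S$ by the same exchanges of coordinates. By Hoeffding's inequality, a given set becomes lopsided with probability at most $e^{-0.45m}$. The set $E(h)$ is determined by the signs of the $8m$ numbers $\pm\Re h_l-t$ and $\pm\Im h_l-t$. So by Lemma \ref{lem:sauer}, on $\mathcal T$ the number of sets $E(h)$, over all $S$ and $h\in H_S$, is at most
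$$\sum_{l\le\delta n}\binom nl\cdot\sum_{l\le14\delta n+1}\binom{8m}l .$$
This is at most $e^{0.2m}$ if $\delta$ is small, and the lemma follows.
\end{proof}

\subsection{The greedy construction}

Start with $S=\emptyset$. Call a nonempty set $T\subset S^c$ a \emph{spike} if $|T|\le\delta n/2$ and there is a vector $x$ with
$$\#\{j\in T:|x_j|\ge1\}\ge\frac{|T|}2,\qquad
\|x\|_{S\cup T}\le\frac{\sqrt{|T|}}{3K_0\Lambda}.$$
As long as a spike exists, add the first one (in a fixed ordering of sets) to $S$. If $|S|$ reaches $\sqrt{\eps_n}\,n$, stop and put $V=\emptyset$. Otherwise put $V=S^c$ when no spike remains. Only the rows in $\cI$ are used.

\emph{Proof of (i).} Suppose that $|S|$ reaches $\sqrt{\eps_n}\,n$; at that moment $|S|\le\delta n$. Let $x$ be the sum, with independent random signs, of the vectors attached to the spikes. Then $\E\|x\|_S^2\le|S|/(3K_0\Lambda)^2$. So $\|x\|_S\le\sqrt{|S|}/K_0\Lambda$ with probability at least $8/9$.

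At least $|S|/2$ indices of $S$ carry a coordinate of modulus at least $1$ in one of the summands. Each of these has $|x_j|\ge1$ with probability at least $1/2$. So with probability at least $1/7$, at least $|S|/8$ indices have $|x_j|\ge1$. Some choice of signs therefore gives a pair excluded by Lemma \ref{lem:gap}.

\emph{Proof of (ii).} We may assume that $V\ne\emptyset$. Put $y=x_V$ and $b=\|((A-z)x)_\cI\|$. For $1\le k\le\delta n/4$, let $T\subset V$ index the $2k$ largest coordinates of $y$. This set is not a spike. Testing with $x/y_k^*$ (if $y_k^*>0$), we get
$$\sqrt{2k}\,y_k^*\le3K_0\Lambda\|x\|_{S\cup T}\le3K_0\Lambda\big((1+|z|)\tail_{2k+1}(y)+b\big).$$
Also $\tail_k(y)\le\tail_{2k+1}(y)+\sqrt{2k}\,y_k^*$. Hence, for large $K$,
$$\tail_k(y)+b\le(K\Lambda)^2\big(\tail_{2k+1}(y)+b\big).$$
After at most $\log_2(2n/k)$ iterations the index exceeds $\delta n/4$. For any such index the tail is at most $\sqrt n\,q(x)$. This proves \eqref{eq:nogap}. \qed

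\section{Proof of Lemma \ref{lem:mid}}\label{sec:mid}

\subsection{Subspaces of approximate null vectors}

Put $\theta_k:=\Theta_k^{-6}$. This quantity increases with $k$ and is at most $K^{-12}$.

\begin{lemma}\label{lem:gauss}
Let $V=V(\cI)$. Let $F\subset\C^n$ be a subspace of dimension $k\ge1$ on which $\|x_V\|$ is a norm and $\|((A-z)x)_\cI\|\le\theta_k\|x_V\|$. Let $g$ be a standard complex gaussian vector in $F$ with respect to this norm. Then
$$\P(q(g)\ge\theta_k)\ge1/2 .$$
Moreover, the quantity
$$\rho_j(F):=\max\{|x_j|:x\in F,\ \|x_V\|\le1\}$$
is at least $\theta_k^2$ for at least $\delta n/8$ indices $j$.
\end{lemma}

\begin{proof}
We have $\E|g_j|^2=\rho_j^2$. The $\rho_j^2$ with $j\in V$ are at most $1$ and sum to $k$, so at least $k/2$ of them are at least $k/2n$. Also $\P(|g_j|^2<\rho_j^2/10)\le0.1$. By Markov's inequality, with probability at least $0.8$, at least $k/4$ indices $j\in V$ have $|g_j|^2\ge k/20n$. In that case
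$$\tail_{k'}(g_V)\ge\frac k{13\sqrt n},\qquad k':=\lfloor k/8\rfloor+1 .$$
With probability at least $0.9$ we also have $\|g_V\|\le\sqrt{10n}$. Since $\Theta_{k'}\le\Theta_k^4$ and $k/13n\ge5\Theta_k^{-2}$, the bound \eqref{eq:nogap} gives $q(g)\ge(5-\sqrt{10})\theta_k\ge\theta_k$.

If the second claim failed, then $q(g)\ge\theta_k$ would require at least $\delta n/9$ indices with $\rho_j<\theta_k^2$ and $|g_j|\ge\theta_k$. By Markov's inequality this has probability at most $9\theta_k^2/\delta$, which is less than $1/2$ for large $K$.
\end{proof}

\subsection{Many nearly dependent rows}

Fix $\sqrt n\le k\le n$, and put $r=\lfloor k/2N\rfloor$ and $\theta=\theta_{\lfloor r/2\rfloor}$. Then
$$\log\theta^{-4}\le C\log\frac{2n}{\kappa k}\,\log(K\Lambda).$$
So it suffices to prove that
\begin{equation}\label{eq:midprob}
\P\big(A-z\text{ is invertible and }s_k(G_U(z))\ge\theta^{-4}\big)\le N2^{-r},
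\end{equation}
and then to sum over $k$.

Suppose that this event holds. Then there is a $k$-dimensional space $\mathcal Y$ of vectors $y$ such that $w=(A-z)^Ty$ is supported in $U$ and
$$\|w\|\le\theta^4\|y_U\|\le\theta^4\|y_{U'}\|.$$
Call $i$ \emph{heavy} for a subspace $F\subset\mathcal Y$ if row $i$ is good and $\rho_i(F)\ge\theta^2$, where $\rho_i$ is computed with the norm $\|y_{U'}\|$. By Lemma \ref{lem:gauss} applied to $A^T$, every subspace of $\mathcal Y$ of dimension at least $k/2$ has at least $\delta n/9$ heavy indices.

We claim that there are a block $R_b$ and a subspace $\mathcal Y'\subset\mathcal Y$ such that every subspace of $\mathcal Y'$ of codimension at most $r$ has at least $\delta n/9N$ heavy indices in $R_b$. If not, then for $b=1,\dots,N$ in turn we could lower the dimension by at most $r$ and leave fewer than $\delta n/9N$ heavy indices in $R_b$. Passing to a subspace creates no new heavy indices. So the final subspace would have dimension at least $k/2$ and too few heavy indices.

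Choose $i_1,\dots,i_r\in R_b$ successively, with $i_l$ heavy for
$$\{y\in\mathcal Y':y_{i_1}=\dots=y_{i_{l-1}}=0\}.$$
These indices are distinct, and there are at least $(\delta n/9N)^r$ such tuples. Define
$$\cK_l:=\{x:a_i\cdot x=0\text{ for all }i\notin\{i_1,\dots,i_l\}\}.$$
Take $y$ witnessing that $i_l$ is heavy. For $x\in\cK_l$ we have $y_{i_l}(a_{i_l}\cdot x)=w\cdot x$. Since $U\subset U_b$, this gives
\begin{equation}\label{eq:dep}
|a_{i_l}\cdot x|\le\theta^2\|x_{U_b}\|\qquad\text{for all }x\in\cK_l .
\end{equation}
Moreover, $\|x_{U_b}\|$ is a norm on $\cK_l$. Indeed, if $x\in\cK_l$ and $x_{U_b}=0$, then repeated use of \eqref{eq:dep} places $x$ in $\cK_0=\{0\}$.

\subsection{The probability estimate}

Now fix $b$ and distinct good rows $i_1,\dots,i_r\in R_b$. Let $E_l$ be the event that $\|x_{U_b}\|$ is a norm on $\cK_l$ and \eqref{eq:dep} holds. This event depends only on the rows outside $\{i_1,\dots,i_{l-1}\}$.

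Let $l\ge r/2$, and condition on the rows outside $\{i_1,\dots,i_l\}$. This determines $U_b$ and $\cK_l$, and $\dim\cK_l\ge l$. We may assume that $\|x_{U_b}\|$ is a norm on $\cK_l$. Let $g$ be a gaussian vector in $\cK_l$ as in Lemma \ref{lem:gauss}, independent of row $i_l$. If $E_l$ holds, then with probability at least $0.4$ over $g$ we have both $q(g)\ge\theta$ and $|a_{i_l}\cdot g|\le2\theta^2$. By Fubini's theorem and \eqref{eq:sb}, the conditional probability of $E_l$ is at most
$$2.5\,C_0\max(2\theta,\eps_n)\sqrt{5/\delta}\le(\delta/18N)^2$$
when $K$ and $n$ are large.

Revealing the rows in the order $i_r,i_{r-1},\dots$, we get $\P(E_1\cap\dots\cap E_r)\le(\delta/18N)^r$. So the expected number of pairs (block, tuple) for which all the $E_l$ hold is at most $N(\delta n/18N)^r$. On the event in \eqref{eq:midprob} this number is at least $(\delta n/9N)^r$. Markov's inequality gives \eqref{eq:midprob}. \qed

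\section{Proof of Lemma \ref{lem:top}}\label{sec:top}

Throughout this section,
$$\omega:=n\Lambda,\qquad\Xi:=\Theta_1\omega^{12},\qquad\gamma:=\kappa/100 .$$
Note that $\log\Xi\le C\log n\log(K\Lambda)$. By Markov's inequality, $\|X\|\le n^3$ with probability $1-O(n^{-5})$. On that event, \eqref{eq:info} gives $\|(A-z)x^j\|\le\omega^4$.

We shall replace rows of $A-z$ one at a time by very sparse vectors. We show that each replacement at least doubles the probability of near singularity, up to a small error. After $O(\log n)$ replacements this forces the original probability to be small.

\subsection{Null vectors are spread over $J$}

\begin{lemma}\label{lem:spread}
With probability $1-O(n^{-5})$ the following holds. Whenever $T\subset R$ has size at most $\gamma n/2$ and
$$\|((A-z)x)_{T^c}\|\le\|x_{U_0}\|/\Xi,$$
we have $|x_j|\ge\|x_{U_0}\|/\Xi$ for all but $\gamma n$ indices $j\in J$. The same is true for $(A-z)^T$, with $U'$ in place of $U_0$ and with $R$ and $J$ interchanged.
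\end{lemma}

\begin{proof}
By symmetry we need only prove the first claim. Assume that $\|X\|\le n^3$ and that $x$ is a counterexample. By \eqref{eq:nogap} with $k=1$, we have $q(x)\ge\|x_{U_0}\|/(2\sqrt n\,\Theta_1)>0$. Rescale so that $q(x)=1$. Then there is a set $L\subset J$ with $|L|\ge\gamma n$ such that
\begin{equation}\label{eq:small}
|a_i\cdot x|\le\omega^{-10}\quad(i\notin T),\qquad|x_j|\le\omega^{-10}\quad(j\in L).
\end{equation}

Apply Lemma \ref{lem:maxvol} to the vectors $a_i$ for $i\notin T$ and $\omega^6e_j$ for $j\in L$. Every $\omega^6e_j$ belongs to the resulting basis. Otherwise, expanding it in the basis and pairing with $x^j$ would give $\omega^6\le\sum_i|a_i\cdot x^j|\le\sqrt n\,\omega^4$. So the set $B$ of rows in the basis has $|B|\le n-\gamma n$, and at least $\gamma n/4$ good rows lie outside $B\cup T$.

Fix $T$, $L$ and $B$; there are at most $8^n$ choices. Condition on the rows in $B$. Choose, using only these rows, a vector $x'$ with $q(x')\ge1$ that obeys \eqref{eq:small} for $i\in B$ and $j\in L$. If there is no such vector, this choice of sets cannot occur. If it does occur, each row outside $B\cup T$ is a combination of basis vectors with coefficients bounded by $1$, and so satisfies $|a_i\cdot x'|\le n\omega^{-4}\le\eps_n$. By \eqref{eq:sb} and independence, this has probability at most $(C_0\eps_n\sqrt{5/\delta})^{\gamma n/4}$. For large $n$ this is less than $16^{-n}$.
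\end{proof}

Let $\cG$ be the event that $\|X\|\le n^3$ and both conclusions of Lemma \ref{lem:spread} hold.

\subsection{Mobile rows}

We now condition on most of the randomness. First reveal the entries outside $R\times J$. This determines $U_0$ and $U'$. Except with exponentially small probability $|(U')^c|\le\sqrt{\eps_n}\,n$, and we assume this.

Next reveal the rows outside $U'$. Apply Lemma \ref{lem:maxvol} to the restrictions of the vectors $(A-z)x^j$, $j\in J$, to $(U')^c$. Let $J'\subset J$ index those not in the basis, so that $|J\setminus J'|\le\sqrt{\eps_n}\,n$. Subtracting from each $x^j$ with $j\in J'$ the corresponding combination, we get vectors $\hat x^j$ with
\begin{equation}\label{eq:hat}
(\hat x^j)_{J'}=e_j,\qquad((A-z)\hat x^j)_{(U')^c}=0,\qquad\|\hat x^j\|\le n^{3/2}.
\end{equation}
On $\cG$ we also have $\|(A-z)\hat x^j\|\le\omega^5$.

Let $D$ be a large absolute constant, to be fixed below, and put $p=80D/\kappa n$. We use a Bernoulli decomposition (compare \cite{AGKW}): each good entry can be realized as
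$$X_{ij}=\xi_{ij}+\chi_{ij}\zeta_{ij},\qquad\P(|\zeta_{ij}|\ge1/n)\ge1/2,$$
where $\chi_{ij}$ is a Bernoulli variable of mean $p$, independent of $(\xi_{ij},\zeta_{ij})$.

To see this, note that \eqref{eq:good} gives $\P(|\tilde X_{ij}|>3/n)>8p$ for large $n$. Hence one of the four functionals $\ell=\pm\Re,\pm\Im$, with median $m_\ell$, satisfies $\P(\ell(X_{ij})>m_\ell+1/n)>p$. So the law of $X_{ij}$ can be written as $(1-p)\nu_0+p\nu_1$, where $\nu_1$ is carried by $\{\ell>m_\ell+1/n\}$ and $\nu_0(\ell\le m_\ell)\ge1/2$. Take $\xi_{ij}$ and $\xi_{ij}+\zeta_{ij}$ independent, with laws $\nu_0$ and $\nu_1$.

Split $J$ deterministically into two parts $J^0$ and $J^1$, each of size at least $\kappa n/5$. Consider a good row $i\in R\cap U'$. In the columns $J^1$, reveal the entries that are not good, and reveal $(\xi_{ij},\zeta_{ij})$ for those that are. With probability $1-o(1)$, at least $\kappa n/20$ good entries have $j\in J^1\cap J'$ and $|\zeta_{ij}|\ge1/n$. If so, form from these columns $4D$ disjoint groups of size $\lfloor1/p\rfloor$.

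Each group contains exactly one $j$ with $\chi_{ij}=1$ with probability $e^{-1}+o(1)$. So, if $D$ is large, with probability at least $2/3$ at least $D$ groups have this property. In that case we call the row \emph{mobile}. Reveal which groups have the property, keep the first $D$ of them, and reveal the $\chi_{ij}$ outside these $D$ groups. Reveal all rows that are not mobile completely.

Let $\cF$ denote everything revealed. Except with exponentially small probability, at least $|R|/2$ rows are mobile. All events below are tacitly intersected with this $\cF$-measurable event and with our assumption on $U'$. Given $\cF$, the mobile rows are independent and have the form
\begin{equation}\label{eq:mobile}
a_i=\bar a_i+\sum_{j\in J^0}X_{ij}e_j+\sum_{l=1}^D\zeta_{ij_l}e_{j_l}.
\end{equation}
Here $\bar a_i$ is $\cF$-measurable, the $X_{ij}$ have their original laws, $j_l$ is uniform in the $l$-th group, and these random variables are independent.

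\subsection{The swapping inequality}

To a mobile row $i$ we attach a random vector $W$ supported in $J'$. It is the sum of ten independent copies of
$$\zeta_{ij}e_j-\zeta_{ij'}e_{j'},$$
where one of the $D$ groups is chosen uniformly, and then $j$ and $j'$ are chosen independently and uniformly in that group.

\begin{lemma}[Swapping]\label{lem:swap}
Let $\beta>0$, and let $v\in\C^n$ satisfy $|v_j|\ge\beta/\eps_n$ for all but $\gamma n$ indices $j\in J$. Then, conditionally on $\cF$,
$$\P(|a_i\cdot v|\le\beta)\le\tfrac14\P(|W\cdot v|\le n\beta)+e^{-n}.$$
\end{lemma}

\begin{proof}
We may take $\beta=1$. For a complex random variable $\xi$ and $u\in\C$, write $\varphi_\xi(u)=\E\exp(\sqrt{-1}\,\Re(\bar u\xi))$. Let $\nu$ be the standard gaussian measure on $\C=\mathbb R^2$, so that $\int\varphi_\xi\,d\nu=\E e^{-|\xi|^2/2}$. Define
$$\psi:=\frac1D\sum_{l=1}^D|\varphi_{\zeta_{ij_l}v_{j_l}}|^2,\qquad
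F_0:=\sum_{j\in J^0}\big(1-|\varphi_{X_{ij}v_j}|^2\big),\qquad
F:=F_0+D(1-\psi).$$
Then $\varphi_{W\cdot v}=\psi^{10}$. By \eqref{eq:mobile} and the arithmetic-geometric mean inequality, for $D\ge40$,
$$|\varphi_{a_i\cdot v}|\le e^{-F_0/2}\psi^{D/2}\le e^{-F/4}\psi^{10}.$$
Put $P:=\int\psi^{10}\,d\nu$. Since $e^{-3}\le1/16$, we get
\begin{equation}\label{eq:fourier}
\P(|a_i\cdot v|\le1)\le2\int|\varphi_{a_i\cdot v}|\,d\nu\le2\nu(F\le12)+P/8 .
\end{equation}

The function $F$ is a sum of terms $2\,\E\sin^2(\frac12\Re(\bar u\xi))$, with $\xi$ a symmetrized variable. Hence $\sqrt F$ is continuous, even and subadditive, and $F(0)=0$. By \eqref{eq:good} and the hypothesis on $v$, the mean of $F_0$ over $\D_1$ is at least
$$c\sum_{j\in J^0}\E\min(|\tilde X_{ij}v_j|^2,1)\ge c'\eps_n^{-2},$$
which tends to infinity. By continuity there are $u_1,\dots,u_{64}\in\D_1$ with $\sqrt{F(u_l)}=3l\sqrt{12}$.

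By subadditivity, the translates $\{F\le12\}+u_l$ are disjoint and lie in $\{F\le12\cdot193^2\}$. Fix $D$ so large that $\psi^{10}\ge1/2$ on the latter set. The set $\{F\le12\}$ is symmetric, so each translate has $\nu$-measure at least $e^{-1/2}\nu(F\le12)$. Therefore $32\,\nu(F\le12)\le2P$, and the right-hand side of \eqref{eq:fourier} is at most $P/4$. Finally,
$$P=\E e^{-|W\cdot v|^2/2}\le\P(|W\cdot v|\le n)+e^{-n^2/2}.\qedhere$$
\end{proof}

\subsection{The iteration}

Let $r=\lceil3\log_2n\rceil$. Given $\cF$, and independently of the matrix, choose distinct mobile rows $i_1,\dots,i_r$ uniformly at random. Then choose independent vectors $W_1,\dots,W_r$ attached to these rows. Let $A^{(t)}$ be $A-z$ with rows $i_1,\dots,i_t$ replaced by $W_1,\dots,W_t$.

Say that $W_1,\dots,W_t$ are \emph{separated} if for each $l\le t$ there is a $j\in J'$ at which $W_l$ has modulus at least $1/n$ and the other vectors vanish. This fails with probability $O(n^{-5})$. Indeed, each $W_l$ is built from $20$ random columns. If none of those belonging to $W_l$ is chosen exactly once, then, listing them last, at least ten repeat an earlier choice. This has probability at most $2^{20}(20r/\lfloor1/p\rfloor)^{10}$.

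Write $\cof_{ij}$ for cofactors. Let $\cB_t(\beta)$ be the event that
$$\mathfrak m:=\max_{i\in U',\,j\in U_0}|\cof_{ij}A^{(t)}|>0\qquad\text{and}\qquad|\det A^{(t)}|\le\beta\mathfrak m .$$

\begin{lemma}\label{lem:step}
For $0\le t<r$ and $0<\beta\le\Xi^{-3}$,
$$\P(\cB_t(\beta))\le\tfrac12\P(\cB_{t+1}(\Xi^2\beta))+O(n^{-5}).$$
\end{lemma}

\begin{proof}
Suppose that $\cB_t(\beta)$ and $\cG$ hold, and that $W_1,\dots,W_t$ are separated. Let the maximum $\mathfrak m$ be attained in column $j_0\in U_0$, and put $y_i=\cof_{ij_0}A^{(t)}/\mathfrak m$. Then $\max_{i\in U'}|y_i|=1$. Let $y'$ be $y$ with the coordinates $i_1,\dots,i_t$ set to zero. Cofactor expansion gives
\begin{equation}\label{eq:left}
(A-z)^Ty'+\sum_{l\le t}y_{i_l}W_l=\lambda e_{j_0},\qquad|\lambda|\le\beta .
\end{equation}
Pair this with $\hat x^j$, where $j$ is the column separating $W_l$. By \eqref{eq:hat},
$$|y_{i_l}|/n\le\omega^5\|y'_{U'}\|+n^{3/2}\beta .$$
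It follows that $\|y'_{U'}\|\ge\omega^{-7}$, since otherwise every coordinate of $y$ in $U'$ would have modulus less than $1$.

By \eqref{eq:left}, the vector $(A-z)^Ty'$ has norm at most $\beta$ outside a set of at most $20r$ columns of $J$. So Lemma \ref{lem:spread} gives $|y'_i|\ge\omega^{-7}/\Xi$ for all but $\gamma n$ indices $i\in R$. At least $|R|/2$ rows are mobile. Hence, with conditional probability at least $1/2$, this bound holds for $i=i_{t+1}$.

Suppose that it does. Let $v=(\cof_{i_{t+1},j}A^{(t)})_{j\le n}$ and $\mathfrak v=\max_{j\in U_0}|v_j|$, and put $\beta'=\omega^7\Xi\beta$. Then $\mathfrak v\ge|v_{j_0}|\ge\mathfrak m\,\omega^{-7}/\Xi$. Therefore
\begin{equation}\label{eq:rowsmall}
\mathfrak v>0,\qquad|a_{i_{t+1}}\cdot v|=|\det A^{(t)}|\le\beta'\mathfrak v .
\end{equation}
The vector $(A-z)v$ is supported in $\{i_1,\dots,i_{t+1}\}\subset R$. So Lemma \ref{lem:spread} also gives
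\begin{equation}\label{eq:vspread}
|v_j|\ge\mathfrak v/\Xi\ge\beta'\mathfrak v/\eps_n\quad\text{for all but }\gamma n\text{ indices }j\in J .
\end{equation}
We have shown that
$$\P(\cB_t(\beta))\le2\,\P\big(\eqref{eq:rowsmall}\text{ and }\eqref{eq:vspread}\text{ hold}\big)+O(n^{-5}).$$

Now condition on $\cF$, on $i_1,\dots,i_{t+1}$, on $W_1,\dots,W_t$, and on all rows other than $i_{t+1}$. This determines $v$ and $\mathfrak v$. By Lemma \ref{lem:swap}, the last probability is at most
$$\tfrac14\P\big(\mathfrak v>0,\ |W_{t+1}\cdot v|\le n\beta'\mathfrak v\big)+e^{-n}.$$
But $W_{t+1}\cdot v=\det A^{(t+1)}$, and $v$ is still the vector of cofactors of $A^{(t+1)}$ along row $i_{t+1}\in U'$. Since $n\beta'\le\Xi^2\beta$, this event is contained in $\cB_{t+1}(\Xi^2\beta)$.
\end{proof}

Iterating Lemma \ref{lem:step} from $\beta_0=\Xi^{-2r-3}$ gives
$$\P(\cB_0(\beta_0))\le2^{-r}+O(n^{-5})=O(n^{-3}).$$
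If $A-z$ is invertible and $\cB_0(\beta_0)$ fails, then by Cramer's rule every entry of $G_U(z)$ has modulus at most $1/\beta_0$. Hence $s_1(G_U(z))\le n\,\Xi^{2r+3}$, which gives \eqref{eq:top}. This proves Lemma \ref{lem:top}, and with it Proposition \ref{prop:res} and Theorem \ref{thm:main}. \qed

\appendix

\section{Linear algebra and potentials}

\begin{lemma}[Maximal volume]\label{lem:maxvol}
Every finite family of vectors contains a basis of its span in which each member of the family has coefficients of modulus at most $1$.
\end{lemma}

\begin{proof}
Choose the basis whose determinant, in fixed coordinates on the span, has largest modulus. Then apply Cramer's rule.
\end{proof}

\begin{lemma}[Potentials]\label{lem:pot}
Let $g$ be a potential of degree $\tau$, and let $\eta\ge\rho\ge1$. Then
$$\|g-\langle g\rangle_\rho\|_{L^2(\D_\rho)}=O_\rho(\tau),\qquad
\langle g\rangle_\eta-\langle g\rangle_\rho\le\tau\log(\eta/\rho).$$
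If $g=\Phi_0(A,\cdot)$, then also $\langle g\rangle_\eta-\langle g\rangle_\rho\ge\mu_A(\D_\rho)\log(\eta/\rho)-\frac12$.
\end{lemma}

\begin{proof}
If the $\gamma_l$ are independent standard complex gaussians, then $\frac12\log\sum_l|p_l|^2$ differs from $\E\log|\sum_l\gamma_lp_l|$ by a constant. By Minkowski's inequality and factorization, it suffices to consider the function $\log|z-w|$ for $w\in\C$.

The function $\log|z-w|-\log\max(1,|w|)$ is bounded in $L^2(\D_\rho)$, uniformly in $w$. The mean of $\log|z-w|$ over $\D_\rho$ is $\log|w|$ if $|w|\ge\rho$, and is $\log\rho-\frac12+|w|^2/2\rho^2$ otherwise. Its derivative in $\log\rho$ thus lies in $[0,1]$. All three claims follow.
\end{proof}

\section{Two quoted results}

\begin{theorem}[Esseen \cite{esseen}]\label{thm:esseen}
Let $\xi_1,\dots,\xi_n$ be independent real random variables with symmetrizations $\tilde\xi_j$. Then for every $t>0$,
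$$\sup_y\P\Big(\Big|\sum_j\xi_j-y\Big|\le t\Big)\le C\Big(\sum_j\E\min(|\tilde\xi_j|^2/t^2,1)\Big)^{-1/2}.$$
\end{theorem}

The same bound holds for complex variables. One applies it to the real or the imaginary parts, whichever gives the larger sum on the right.

\begin{lemma}[Sauer--Shelah; see \cite{VC,sauer}]\label{lem:sauer}
Let $\mathcal V$ be a $d$-dimensional space of real functions on a set of $m$ points. Then the number of sets $\{\phi>0\}$ with $\phi\in\mathcal V$ is at most $\sum_{l\le d}\binom ml$.
\end{lemma}

\end{document}
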